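\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={150mm,235mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.8em,itemsep=1pt}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\oX}{\overline X}
\newcommand{\tX}{\widetilde X}
\newcommand{\ep}{\varepsilon}
\newcommand{\olog}{\omega_{\log}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Lip}{Lip}
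\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Pluriharmonic maps and flat local models]{Pluriharmonic maps to Euclidean buildings\\ via flat local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Mese proved that a Zariski dense representation of a quasi-projective fundamental group in a reductive group over a non-archimedean local field admits an equivariant pluriharmonic map to the Bruhat--Tits building. The map has logarithmic energy growth and is regular on a Zariski open set. We give a short proof of this theorem, including the semisimple case from which their argument starts. The map is constructed in all dimensions at once, by applying the maximum principle to its distance from explicit flat models. The only results on harmonic maps that we quote are the basic theory of Korevaar--Schoen and the local regularity theorem of Gromov--Schoen.
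\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bochner formula of Siu \cite{Siu80} and Sampson \cite{Sam85} turns harmonic maps on compact K\"ahler manifolds into holomorphic data. Gromov and Schoen \cite{GS92} made it available for maps to Euclidean buildings, and hence for representations over non-archimedean local fields. On an open variety there is a further obstacle. If the monodromy around a boundary divisor has positive translation length, then every equivariant map has infinite energy on the punctured disks transverse to that divisor. Such maps were studied by Jost--Zuo \cite{JZ97} and, for complex local systems, by Mochizuki \cite{Moc04}. For buildings, the theory was developed by Daskalopoulos--Mese \cite{DMrs,DMunique,DMks} and Brotbek--Daskalopoulos--Deng--Mese \cite{BDDM}, and extended to reductive groups by Deng--Mese \cite{DeM}. The aim of this paper is to reach the final theorem of this series directly.

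\subsection{Main results}
We give a new proof of the following statement, which is \cite[Theorem A]{DeM}. The terminology is recalled in \S\ref{sec:prelim}.

\begin{thmx}\label{main:A}
Let $G$ be a reductive group over a non-archimedean local field $K$, with enlarged Bruhat--Tits building $\Delta(G)$. Let $X$ be a smooth quasi-projective variety with universal cover $\pi_X:\tX\to X$, and let $\varrho:\pi_1(X)\to G(K)$ have Zariski dense image. There is a $\varrho$-equivariant map $\tilde u:\tX\to\Delta(G)$ with the following properties.
\begin{enumerate}
\item It is pluriharmonic and has logarithmic energy growth.
\item It is harmonic for every K\"ahler metric on $\tX$.
\item If $f:Y\to X$ is a morphism of smooth quasi-projective varieties, with lift $\tilde f:\widetilde Y\to\tX$, then $\tilde u\circ\tilde f$ is pluriharmonic and has logarithmic energy growth.
\item Its singular set lies in $\pi_X^{-1}(\Xi)$ for a proper Zariski closed subset $\Xi\subset X$.
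\end{enumerate}
\end{thmx}

The inequality on which our construction rests also gives the unicity theorem \cite[Theorem B]{DeM} in a few lines.

\begin{thmx}\label{main:B}
Let $X$ and $G$ be as above and let $\varrho:\pi_1(X)\to G(K)$ be any representation. Let $\tilde u_0,\tilde u_1:\tX\to\Delta(G)$ be equivariant pluriharmonic maps of logarithmic energy growth. Then almost every point of $\tX$ has a neighborhood on which $\tilde u_0$ and $\tilde u_1$ take values in one apartment and differ by a translation.
\end{thmx}

The description of $\tilde u$ by spectral covers in \cite[Theorem C]{DeM} is neither used nor reproved here.

\subsection{Strategy and earlier work}
The proof of Theorem \ref{main:A} in \cite{DeM} starts from the semisimple case \cite[Theorem A]{BDDM}. That case is proved by induction on $\dim X$. It needs the theory of infinite energy maps on curves and surfaces, a uniqueness theorem for maps to a minimal convex subset of the building, and Bertini and Lefschetz theorems to assemble the maps obtained on hyperplane sections. Deng and Mese then treat the center of $G$ through the quasi-Albanese map. Following Eyssidieux \cite{Eys04}, they deduce (iv) from multivalued forms, the order function, and the local splitting of a harmonic map at points of order one.

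We replace all of these steps by three arguments. Near a point at infinity the monodromy is abelian, so it translates a flat of the building. This gives an explicit pluriharmonic \emph{model} $P+\frac1{2\pi}\sum_j(\arg z_j)\tau_j$, and any two models are a bounded distance apart.

\begin{enumerate}[label=(\arabic*)]
\item The distances from a harmonic map to the various models are subharmonic, and they can be patched into one global function. The maximum principle then produces a harmonic map whose distance to the models grows at most like $\log\log$ (\S\ref{sec:exist}). We never estimate the energy of a glued comparison map.
\item The energy forms of the models agree, to leading order, with a global \emph{closed} $2$-form. By Stokes' theorem, the Bochner formula therefore has no term at infinity (\S\ref{sec:bochner}).
\item The product of the nonzero root differentials of the map is a symmetric differential $\sigma$. Where $\sigma\ne0$, the map is locally trapped in any apartment through two suitably chosen values. So one can take $\Xi=\{\sigma=0\}$ (\S\ref{sec:sing}).
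\end{enumerate}

Several ideas are borrowed. Solving Dirichlet problems on an exhaustion, with model boundary values, is the usual approach to infinite energy maps \cite{JZ97,Moc04,DMrs}. Mochizuki \cite{Moc04} compares the Bochner integral with that of a model on surfaces. Patching by maxima goes back to Richberg \cite{Ric68}. Comparing a supremum with an $L^1$ norm, and extracting an invariant object from a divergent sequence, is the scheme of Simpson's $C^0$ estimate \cite{Sim88}. Symmetric differentials attached to maps into buildings are standard \cite{Eys04,BDDM}. Step (3) adapts the argument with noncritical paths of Katzarkov--Noll--Pandit--Simpson \cite{KNPS} on Riemann surfaces; see also the regular paths of Kapovich--Leeb--Porti \cite{KLP}. The approximation argument in Proposition \ref{prop:sing}(ii) follows Bakker--Brunebarbe--Tsimerman \cite[\S6]{BBT}.

\subsection{Notation and Convention}
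\begin{enumerate}[label=(\alph*)]
\item Varieties are complex and connected, and reductive groups are connected. We put $n=\dim X$ and fix a smooth projective compactification $\oX$ whose boundary $\Sigma=\sum_i\Sigma_i$ is a simple normal crossing divisor. We let $s_i$ be a section of $\mathcal O(\Sigma_i)$ defining $\Sigma_i$, and $|s_i|$ its norm for a smooth hermitian metric.
\item An \emph{admissible polydisk} is a chart $U\simeq\bD^n$ of $\oX$ with $U\cap\Sigma=\{z_1\cdots z_k=0\}$, $k\ge0$. We write $U^*=U\setminus\Sigma$.
\item We fix a K\"ahler form $\omega_0$ on $\oX$ and a smooth hermitian metric $\olog$ on $T_{\oX}(-\log\Sigma)$. Locally, $\olog$ is comparable to $\omega_0+\sum_{j\le k}\sqrt{-1}\,|z_j|^{-2}dz_j\wedge d\bar z_j$.
\item We put $d^c=\frac{\sqrt{-1}}2(\bar\partial-\partial)$, so that $dd^c=\sqrt{-1}\partial\bar\partial$ and $d^c\arg z=-\frac12d\log|z|$. The Laplacian $\operatorname{div}\operatorname{grad}$ is written $\Box$. For a K\"ahler form $\omega$ it is a positive constant multiple of $\tr_\omega dd^c$. Inequalities for $\Box$ are meant weakly.
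\item The letter $C$ denotes a constant that may change from line to line. It never depends on the parameters $R$ and $\ep$.
\end{enumerate}

\section{Technical preliminaries}\label{sec:prelim}

\subsection{NPC spaces and Euclidean buildings}
An NPC space is a complete CAT(0) space. A \emph{flat} is a convex subset isometric to a Euclidean space, possibly a point. The translation length of an isometry $g$ is $L_g=\inf_Pd(P,gP)$. The set where the infimum is attained is $\Min(g)$, and $g$ is \emph{semisimple} if this set is nonempty. We use two general facts.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $g$ is semisimple, then $\Min(g)$ is closed and convex, and splits as $Y\times\ell$. Here $\ell$ is a point if $L_g=0$ and a line otherwise; $g$ fixes $Y$ and translates $\ell$ by $L_g$. A semisimple isometry commuting with $g$ preserves $\Min(g)$, and acts by a semisimple isometry on $Y$ and a translation on $\ell$ \cite[II.6.2, II.6.8, II.6.9]{BH99}.
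\item\label{N2} A finitely supported probability measure has a barycenter in the closed convex hull of its support. The barycenter commutes with isometries and is $1$-Lipschitz for the $L^1$ Wasserstein distance \cite[\S6]{Stu03}.
\end{enumerate}

We have $\Delta(G)=\Delta_0\times V$, where $\Delta_0$ is the building of the derived group and $V$ is a Euclidean space on which $G(K)$ acts by translations. The apartments, walls and facets of $\Delta(G)$ are the products with $V$ of those of $\Delta_0$. Below, $\Delta$ stands for $\Delta(G)$, $\Delta_0$ or $V$, the last having one apartment and no walls.

For an apartment $A$, let $\Phi_A$ be the finite set of linear forms of norm one whose kernels are parallel to walls of $A$. After choosing an origin, we view them as functions on $A$. A \emph{sector} with apex $P\in A$ is the closure of a component of $\{Q\in A: a(Q)\neq a(P)\text{ for all }a\in\Phi_A\}$. The following properties are standard \cite{BT72,Rou09,KP23}; for \ref{B4} see also \cite{Bri99,BS76}.
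\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\Delta$ is a proper NPC space, and a compact set meets only finitely many facets. Each apartment is a flat, divided into facets by a locally finite family of walls.
\item\label{B2} Any two facets lie in a common apartment. Given a facet and a sector, some apartment contains the facet and a subsector.
\item\label{B3} If two apartments $A,A'$ meet, then $A\cap A'$ is an intersection of closed half-spaces of $A$ bounded by walls. Some isometry $A\to A'$ fixes $A\cap A'$ pointwise and sends walls to walls.
\item\label{B4} $G(K)$ acts by semisimple isometries. The stabilizer of a point at infinity of $\Delta_0$ lies in a proper parabolic subgroup.
\end{enumerate}

\subsection{Harmonic maps and sections}
We identify an equivariant map $\tilde u:\tX\to\Delta$ with a section $u$ of the flat bundle $\tX\times_\varrho\Delta\to X$. More generally, a \emph{section} over a Riemannian manifold $M$ is a section of a flat $\Delta$-bundle with structure group $G(K)$. Locally it is a map to $\Delta$, and two sections of the same bundle have a distance function $d(u,w)$ on $M$.

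We write $E^u[\Omega]$ for the Korevaar--Schoen energy, normalized to equal $\int_\Omega|du|^2$ for smooth maps to an apartment. Its density is the sum of the directional energy densities over an orthonormal frame \cite[\S2.3]{KS93}. A section is \emph{harmonic} if it is continuous and locally minimizes energy. A map to a product is harmonic exactly when its components are. A classical harmonic map to a flat is harmonic as a map to $\Delta$, since the projection onto the flat is $1$-Lipschitz. We write $\Lip u$ for the pointwise Lipschitz constant.

\begin{thm}[{\cite[Theorems 2.2 and 2.4.6, Lemma 2.4.2]{KS93}}]\label{thm:KS}
Let $\Omega\Subset M$ be a smoothly bounded open set, each component of which has nonempty boundary.
\begin{enumerate}
\item Let $v$ be a Lipschitz section over $\overline\Omega$. Among the finite energy sections $u$ with $d(u,v)\in W_0^{1,2}(\Omega)$, there is one of least energy.
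\item A minimizer $u$ is locally Lipschitz. On $\Omega'\Subset\Omega$ it satisfies $(\Lip u)^2\le CE^u[\Omega]$, where $C$ depends only on $\Omega'$, $\Omega$ and the metric.
\item If $u$ and $w$ are harmonic, then $d^2(u,w)$ is subharmonic.
\end{enumerate}
\end{thm}

Assertion (i) is stated in \cite{KS93} for maps. Its proof uses pointwise midpoints, the Poincar\'e inequality for the distance between two competitors, and lower semicontinuity, so it applies unchanged to sections.

\subsection{The regularity theorem of Gromov--Schoen}
A point is \emph{regular} for $u$ if some neighborhood of it is mapped into an apartment. The regular points form an open set $\cR(u)$. Its complement is the \emph{singular set} $\cS(u)$.

\begin{thm}[{\cite[Theorem 6.4]{GS92}}]\label{thm:GS}
If $u:M\to\Delta$ is harmonic, then $\cS(u)$ has Hausdorff codimension at least two. For a domain $\Omega\Subset M$ there are Lipschitz functions $0\le\zeta_\nu\le1$ which vanish near $\cS(u)\cap\overline\Omega$, tend to $1$ on $\Omega\cap\cR(u)$, and satisfy $\int_\Omega|\nabla\nabla u|\,|d\zeta_\nu|\to0$.
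\end{thm}

We record an elementary consequence of the dimension bound.

\begin{lem}\label{lem:remove}
Let $u$ be harmonic and let $D$ be a linear first order differential operator with smooth coefficients. Let $T$ be a smooth tensor on $\cR(u)$ which is locally bounded on $M$. If $DT$, computed on $\cR(u)$, is locally integrable on $M$, then it equals $DT$ in the sense of distributions on $M$. In particular, $\cR(u)$ is connected if $M$ is.
\end{lem}

\begin{proof}
A compact part of $\cS(u)$ can be covered by finitely many balls whose radii $r_j$ make $\sum r_j^{\dim_\bR M-1}$ arbitrarily small. This gives cutoff functions which vanish near it, tend to $1$ almost everywhere, and have gradients tending to $0$ in $L^1$. Insert them in the integration by parts. For the last assertion, take for $T$ the indicator function of a component of $\cR(u)$, and $D=d$.
\end{proof}

\subsection{The distance between two harmonic maps}
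The next lemma is our main tool.

\begin{lem}\label{lem:dist}
Let $u$ and $w$ be harmonic sections of the same bundle over $M$.
\begin{enumerate}
\item On an open set of full measure, $u$ and $w$ locally take values in a common apartment. Thus $|du-dw|$ is defined almost everywhere.
\item We have $\Box\, d^2(u,w)\ge2|du-dw|^2$, and $d(u,w)$ is subharmonic.
\item The section $u$ minimizes energy on every $\Omega$ as in Theorem \ref{thm:KS}. Moreover, a locally Lipschitz section is harmonic if its distance to every locally defined harmonic section is subharmonic.
\item Suppose that $u$ is a map to $\Delta$, and let $\Omega'\Subset\Omega\Subset M$. For all $P\in\Delta$ and $t\in\bR$,
\[
\sup_{\Omega'}\,(\Lip u)^2\le C\int_\Omega|d^2(u,P)-t|,
\]
where $C$ depends only on $\Omega'$, $\Omega$ and the metric.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On a small ball in $\cR(u)$, the map $u$ takes values in an apartment and meets finitely many walls. The equation of each wall pulls back to a harmonic function, which either vanishes identically or has a null zero set. Off these closed null sets, $u$ locally stays in one facet. The same holds for $w$, and \ref{B2} applies. By \ref{B3}, $|du-dw|$ does not depend on the apartment.

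(ii) By Theorem \ref{thm:KS}(iii), $\Box\,d^2(u,w)$ is a positive measure. On the open set of (i) it equals $\Box|u-w|^2=2|du-dw|^2$. This proves the inequality. The locally Lipschitz function $\delta=d(u,w)$ therefore satisfies $\Box\delta^2\ge2|d\delta|^2$. The chain rule gives $\Box\sqrt{\delta^2+\ep}\ge0$, and we let $\ep\to0$.

(iii) Solve the Dirichlet problem with the boundary values of the given section, on $\Omega$ for the first assertion and on a small ball for the second. The distance between the section and the solution is nonnegative, subharmonic and in $W^{1,2}_0$. Hence it is zero.

(iv) By (ii) with $w\equiv P$, we have $\Box(d^2(u,P)-t)\ge2|du|^2$. Testing against a cutoff function bounds the energy near $\overline{\Omega'}$. Now use (iii) and Theorem \ref{thm:KS}(ii).
\end{proof}

\subsection{Pluriharmonicity and logarithmic energy growth}

\begin{dfn}\label{def:log}
A locally Lipschitz section over a complex manifold is \emph{pluriharmonic} if its pullback to every holomorphic disk is harmonic. A pluriharmonic section $u$ over $X$ has \emph{logarithmic energy growth} if, for every holomorphic $f:\bD^*\to X$ that extends to a holomorphic map $\bD\to\oX$, there is a constant $C$ with
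\begin{equation}\label{eq:log}
\frac{L^2}{2\pi}\log\frac1{2r}\le E^{u\circ f}\bigl[\{r<|z|<\tfrac12\}\bigr]\le\frac{L^2}{2\pi}\log\frac1{2r}+C\qquad(0<r<\tfrac12).
\end{equation}
Here $L$ is the translation length of the monodromy along the loop $f(\frac12e^{\sqrt{-1}\theta})$.
\end{dfn}

In \cite{DeM} the bounds are printed with $\log\frac1r$. This makes no difference to the upper bound. The lower bound has to be read as above, since the energy tends to zero as $r\to\frac12$.

The lower bound is automatic. Indeed, write $z=e^{-t+\sqrt{-1}\theta}$. Each circle $t=\text{const}$ lifts to a path whose image has length at least $L$, so
\begin{equation}\label{eq:circle}
\int_0^{2\pi}|\partial_\theta(u\circ f)|^2\,d\theta\ge\frac{L^2}{2\pi}.
\end{equation}

\section{Harmonic maps close to flat models}\label{sec:exist}

In this section and the next we assume $\Sigma\neq\varnothing$.

\subsection{Local models}
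Commuting semisimple isometries $g_1,\dots,g_k$ of an NPC space act by translations on some common invariant flat. Indeed, write $\Min(g_1)=Y\times\ell$ as in \ref{N1}. By induction, $g_2,\dots,g_k$ translate a flat $F'\subset Y$, and then $F'\times\ell$ will do.

Let $U$ be an admissible polydisk and let $g_j$ be the monodromy around $\{z_j=0\}$, $j\le k$. By \ref{B4} there is a flat $F\subset\Delta$ on which each $g_j$ is the translation by a vector $\tau_j$. For $P\in F$, the formula
\begin{equation}\label{eq:model}
v=P+\frac1{2\pi}\sum_{j=1}^k(\arg z_j)\,\tau_j
\end{equation}
defines a section over $U^*$, which we call a \emph{model}. It is pluriharmonic, and harmonic for every K\"ahler metric.

\begin{lem}\label{lem:models}
If $v,v'$ are models on $U,U'$, then $d(v,v')$ is bounded near each point $x\in U\cap U'$, including the points of $\Sigma$.
\end{lem}

\begin{proof}
Take a small admissible polydisk $D$ centered at $x$, and slit each punctured factor of $D^*$ along a radius. This gives a dense simply connected open subset of $D^*$. Each coordinate appearing in $v$ or $v'$ is a unit on $D$, or a unit times a boundary coordinate of $D$. So its argument is bounded on the slit domain. There $v$ and $v'$ are maps to $\Delta$ with bounded images.
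\end{proof}

Fix admissible polydisks $U_1,\dots,U_N$ covering $\oX$, each relatively compact in a larger one carrying a model $v_\alpha$. By Lemma \ref{lem:models}, there is $C_0$ with
\begin{equation}\label{eq:C0}
d(v_\alpha,v_\beta)\le C_0\quad\text{on }U_\alpha^*\cap U_\beta^*.
\end{equation}
Fix a partition of unity $\lambda_\alpha\in C_c^\infty(U_\alpha)$ on $\oX$. An index $\alpha$ is \emph{active} at $x\in\oX$ if $x\in\supp\lambda_\alpha$.

We first dispose of the Euclidean factor.

\begin{lem}\label{lem:V}
For $\Delta=V$ there is a smooth section $h$ over $X$ with $dd^ch=0$ such that $h-v_\alpha$ is bounded on $U_\alpha^*$ for every $\alpha$.
\end{lem}

\begin{proof}
The differences $v_\alpha-v_\beta$ are single-valued, bounded and pluriharmonic, so they extend smoothly across $\Sigma$. Hence $v=\sum\lambda_\alpha v_\alpha$ differs from $v_\alpha$ by a bounded smooth function on $U_\alpha$. Let $\tau_i\in V$ be the monodromy around $\Sigma_i$. By \eqref{eq:model}, the form $d^cv+\frac1{4\pi}\sum_i\tau_i\,d\log|s_i|$ is smooth on $\oX$. Its differential $dd^cv$ is thus a smooth exact $(1,1)$-form on $\oX$. The $\partial\bar\partial$-lemma gives a smooth $q:\oX\to V$ with $dd^cq=dd^cv$. Put $h=v-q$.
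\end{proof}

\subsection{A K\"ahler metric with a barrier}
Put $\varphi=c-\sum_i\log|s_i|^2$ and $\psi=\log\varphi$. The form $dd^c\varphi$ extends smoothly to $\oX$. We take the constant $c$ so large that $\psi\ge1$ and $\pm\varphi^{-1}dd^c\varphi\le\frac12\omega_0$. Then
\[
\omega:=\omega_0-dd^c\psi=\omega_0-\varphi^{-1}dd^c\varphi+d\psi\wedge d^c\psi
\]
is a K\"ahler form on $X$ comparable to $\omega_0+d\psi\wedge d^c\psi$. Norms and Laplacians on $X$ refer to $\omega$. Since $\omega\ge\frac12\omega_0$, a smooth function on $\oX$ has bounded gradient and bounded Laplacian.

Fix a smooth $\chi:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge2$ put
\[
\chi_R=\chi(\varphi/R),\qquad Z_R=\{R\le\varphi\le2R\},\qquad\kappa_R=\frac{\omega_0}R+\frac{d\varphi\wedge d^c\varphi}{R^2}.
\]
The function $\chi_R$ has compact support in $X$. Its derivatives are supported in $Z_R$, where
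\begin{equation}\label{eq:cutoff}
|d\chi_R|\le C,\qquad\pm dd^c\chi_R\le C\kappa_R,\qquad\kappa_R\le C\omega.
\end{equation}

\begin{lem}\label{lem:metric}
The metric $\omega$ has the following properties.
\begin{enumerate}
\item $\Box\psi$ is bounded, and it is less than a negative constant outside a compact set.
\item $\int_X\psi^2\omega^n<\infty$.
\item If $n\ge2$, then $\int_{Z_R}\kappa_R\wedge\olog\wedge\omega^{n-2}\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point of $\Sigma$ we have $\partial\varphi=-\sum_{j\le k}dz_j/z_j+O(1)$. Put $r=\min_{j\le k}|z_j|$. Then $|\partial\varphi|_{\omega_0}$ is comparable to $1/r$, while $\varphi=O(\log\frac1r)$. So $|\partial\psi|_{\omega_0}\to\infty$ at $\Sigma$. Consequently one eigenvalue of $\omega$ relative to $\omega_0$ tends to $\infty$, and the others tend to $1$. Thus $\tr_\omega dd^c\psi=\tr_\omega\omega_0-n\to-1$, which proves (i).

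On $Z_R$ each boundary coordinate satisfies $|z_j|\ge C^{-1}e^{-R}$. Integration in polar coordinates gives
\begin{equation}\label{eq:volume}
\int_{Z_R}\olog^p\wedge\omega_0^{n-p}\le CR^p\qquad(0\le p\le n).
\end{equation}
The form $d\varphi\wedge d^c\varphi$ has square zero and is at most $C\olog$. Hence on $Z_R$,
\begin{align*}
\omega^n&\le C\bigl(\omega_0^n+R^{-2}\olog\wedge\omega_0^{n-1}\bigr),\\
\kappa_R\wedge\olog\wedge\omega^{n-2}&\le C\bigl(R^{-1}\olog\wedge\omega_0^{n-1}+R^{-2}\olog^2\wedge\omega_0^{n-2}\bigr).
\end{align*}
The second line and \eqref{eq:volume} give (iii). For (ii), use the first line. The function $\psi^2\le\varphi$ is integrable against $\omega_0^n$. The other term contributes $O(R^{-1}\log^2R)$ on $Z_R$, which is summable over $R=2,4,8,\dots$.
\end{proof}

\subsection{Construction of the harmonic map}

\begin{proposition}\label{prop:exist}
Let $\Delta=\Delta_0$ and let $\varrho$ be Zariski dense. There is a harmonic section $u$ over $(X,\omega)$ such that, for every $\alpha$,
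\begin{equation}\label{eq:close}
d(u,v_\alpha)\le C\psi\ \text{ on }U_\alpha^*,\qquad\int_X\lambda_\alpha|du-dv_\alpha|^2\,\omega^n<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $v(x)$ be the barycenter of the points $v_\alpha(x)$ with weights $\lambda_\alpha(x)$. By \ref{N2} and \eqref{eq:C0}, $v$ is a locally Lipschitz section over $X$, and $d(v,v_\alpha)\le C_0$ on $U_\alpha^*$. Let $R\to\infty$ through a sequence of regular values of $\varphi$. Let $u_R$ be the energy minimizer on $X_R=\{\varphi<R\}$ with the boundary values of $v$.

\medskip\noindent\textbf{Step 1.} \emph{The maximum principle.}
For a constant $B>0$, define a function on $X_R$ by
\[
H_R(x)=\max_{\alpha\,:\,x\in U_\alpha}\bigl\{d(u_R,v_\alpha)(x)+NC_0\lambda_\alpha(x)\bigr\}-B\psi(x).
\]
At each point some $\lambda_\beta$ is at least $1/N$. By \eqref{eq:C0}, the indices with $\lambda_\alpha=0$ can therefore be left out of the maximum. So on a neighborhood of any point, the maximum may be taken over the fixed set of indices active at that point. Each $d(u_R,v_\alpha)$ is subharmonic by Lemma \ref{lem:dist}(ii), and each $\Box\lambda_\alpha$ is bounded. Thus $H_R$ is locally Lipschitz and
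\[
\Box H_R\ge-C_1-B\,\Box\psi,\qquad|H_R+B\psi-d(u_R,v)|\le C_1,
\]
with $C_1$ independent of $R$ and $B$. By Lemma \ref{lem:metric}(i), we can fix $B$ and a nonempty compact set $\cK\subset X$ such that $\Box H_R\ge0$ outside $\cK$ and $\Box H_R\ge-C$ everywhere. Since $d(u_R,v)\in W_0^{1,2}(X_R)$, we have $H_R\le C_1$ on $\partial X_R$ in the weak sense. For large $R$, the weak maximum principle gives
\begin{equation}\label{eq:max}
H_R\le M_R:=\max\{C_1,\max\nolimits_\cK H_R\}\quad\text{on }X_R.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{The numbers $M_R$ are bounded.}
Suppose that $M_R\to\infty$ along a subsequence. The function $M_R-H_R$ is nonnegative, has Laplacian at most $C$, and vanishes somewhere on $\cK$. Since $X$ is connected, the weak Harnack inequality \cite[Theorem 8.18]{GT01}, applied along chains of balls, bounds these functions in $L^1_{\rm loc}(X)$.

Fix $P\in\Delta_0$. On a domain $\Omega\Subset\tX$, the function $d(\tilde u_R,P)$ differs from $H_R\circ\pi_X$ by a bounded amount. Hence $d(\tilde u_R,P)\le M_R+C$ on $\Omega$ and $\int_\Omega|d(\tilde u_R,P)-M_R|\le C$. It follows that
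\[
\int_\Omega|d^2(\tilde u_R,P)-M_R^2|\le CM_R.
\]
By Lemma \ref{lem:dist}(iv), $\Lip\tilde u_R=O(\sqrt{M_R})$ on each compact subset of $\tX$. Fix $\tilde x\in\tX$ and put $P_R=\tilde u_R(\tilde x)$. For every $g\in\varrho(\pi_1(X))$ we obtain
\[
d(P,P_R)=M_R+O(\sqrt{M_R}),\qquad d(P_R,gP_R)=O(\sqrt{M_R}).
\]
Since $\Delta_0$ is proper, the unit speed geodesics $c_R$ from $P$ to $P_R$ subconverge to a ray $c_\infty$. Convexity of the distance gives
\[
d(c_R(t),gc_R(t))\le d(P,gP)+t\,\frac{d(P_R,gP_R)}{d(P,P_R)}.
\]
So $d(c_\infty(t),gc_\infty(t))\le d(P,gP)$ for all $t$. The image of $\varrho$ therefore fixes the endpoint of $c_\infty$. By \ref{B4}, this contradicts Zariski density.

\medskip\noindent\textbf{Step 3.} \emph{The limit.}
Now \eqref{eq:max} gives $d(u_R,v)\le C\psi$. By Lemma \ref{lem:dist}(iv) and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a locally Lipschitz section $u$. It satisfies the first bound in \eqref{eq:close}, and it is harmonic by Lemma \ref{lem:dist}(ii) and (iii). Finally, $\Box(\lambda_\alpha\chi_R)$ is uniformly bounded by \eqref{eq:cutoff}. Lemma \ref{lem:dist}(ii) yields
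\[
2\int_X\lambda_\alpha\chi_R|du-dv_\alpha|^2\omega^n\le\int_Xd^2(u,v_\alpha)\,\Box(\lambda_\alpha\chi_R)\,\omega^n\le C\int_X\psi^2\omega^n.
\]
Let $R\to\infty$ and use Lemma \ref{lem:metric}(ii).
\end{proof}

\section{Pluriharmonicity on the regular set}\label{sec:bochner}

Let $u$ be a harmonic section over a K\"ahler manifold. Near a regular point, let $u^1,u^2,\dots$ be its components in orthonormal coordinates on an apartment. The \emph{energy form}
\[
T_u=\sum_ldu^l\wedge d^cu^l
\]
is a semipositive $(1,1)$-form on $\cR(u)$. It does not depend on the choices, and it is locally bounded on the whole manifold.

\subsection{The Bochner formula}
The following is the Siu--Sampson formula, justified across the singular set as in \cite[\S7]{GS92}.

\begin{lem}\label{lem:bochner}
Let $u$ be a harmonic section over a K\"ahler manifold $(M,\omega)$ of dimension $n\ge2$. There is a dimensional constant $c_n>0$ such that, for all $\eta\in C_c^\infty(M)$,
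\[
c_n\int_{\cR(u)}\eta\,|dd^cu|^2\,\omega^n=\int_Mdd^c\eta\wedge T_u\wedge\omega^{n-2}.
\]
\end{lem}

\begin{proof}
We may assume that $\eta$ is supported in a small ball. On $\cR(u)$ we have $d^cT_u=-\sum_ldd^cu^l\wedge d^cu^l$, so $|d^cT_u|\le C|dd^cu|\le C|\nabla\nabla u|$. The forms $dd^cu^l$ are primitive, since $u$ is harmonic. Hence
\[
dd^cT_u\wedge\omega^{n-2}=-\sum_l(dd^cu^l)^2\wedge\omega^{n-2}=c_n|dd^cu|^2\omega^n.
\]
For a Lipschitz function $f$ with compact support in $\cR(u)$, this gives
\begin{equation}\label{eq:parts}
c_n\int f\,|dd^cu|^2\omega^n=-\int df\wedge d^cT_u\wedge\omega^{n-2}.
\end{equation}
Take $f=\eta^2\zeta_\nu$, with $\zeta_\nu$ as in Theorem \ref{thm:GS}. Then
\[
\int\eta^2\zeta_\nu|dd^cu|^2\le C\int|\eta|\,\zeta_\nu|dd^cu|+o(1).
\]
By the Cauchy--Schwarz inequality and Fatou's lemma, $\eta\,|dd^cu|\in L^2$. As $\eta$ is arbitrary, $|dd^cu|\in L^2_{\rm loc}(M)$. We may now take $f=\eta\zeta_\nu$ and pass to the limit, which proves \eqref{eq:parts} for $f=\eta$. Lemma \ref{lem:remove} allows one more integration by parts, and the formula follows.
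\end{proof}

\subsection{A closed form at infinity}
We wish to take $\eta=\chi_R$. The form $T_{v_\alpha}$ has the size of $\olog$, so Lemma \ref{lem:metric}(iii) only shows that its contribution is bounded. The next lemma provides the cancellation.

\begin{lem}\label{lem:closed}
There is a smooth closed real $2$-form $\Theta$ on $X$ such that, for all $\alpha$ and $0<\ep<1$,
\[
\pm(T_{v_\alpha}-\Theta)^{1,1}\le C(\ep\,\olog+\ep^{-1}\omega_0)\quad\text{on }X\cap\supp\lambda_\alpha.
\]
\end{lem}

\begin{proof}
If $U_\alpha$ meets $\Sigma_i$, let $z_{\alpha,i}$, $g_{\alpha,i}$ and $\tau_{\alpha,i}$ be the corresponding coordinate, monodromy and vector in \eqref{eq:model}. Put $\mu_{\alpha,i}=\langle dv_\alpha,\tau_{\alpha,i}\rangle$. This is a $1$-form on $U_\alpha^*$ which is bounded for $\olog$. Since $d^cv_\alpha=-\frac1{4\pi}\sum_i\tau_{\alpha,i}\,d\log|z_{\alpha,i}|$, we have
\begin{equation}\label{eq:Tv}
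T_{v_\alpha}=\frac1{4\pi}\sum_{i\,:\,\Sigma_i\cap U_\alpha\ne\varnothing}d\log|z_{\alpha,i}|\wedge\mu_{\alpha,i}.
\end{equation}

Fix $i$. We patch the forms $\mu_{\alpha,i}$ into a closed form along $\Sigma_i$. For $x\in\Sigma_i$, choose an admissible polydisk $D_x$ centered at $x$ which lies in $U_\alpha$ if $\alpha$ is active at $x$, and misses $\supp\lambda_\alpha$ otherwise. Put $\cN_i=\bigcup_xD_x$. Since $\pi_1(U_\alpha^*)$ is abelian, $g_{\alpha,i}$ is an automorphism of the flat bundle over $U_\alpha^*$. For the indices active at $x$, these automorphisms agree over $D_x^*$, because each is the monodromy around $\Sigma_i$ in $D_x^*$. So there is a flat automorphism $g$ over $\cN_i\setminus\Sigma$ which equals $g_{\alpha,i}$ wherever $\lambda_\alpha>0$.

In a local trivialization write $\Min(g)=Y\times\ell$. Let $b:\Min(g)\to\bR$ be $L_g$ times the arclength coordinate on $\ell$, oriented by $g$; take $b=0$ if $L_g=0$. This function is canonical up to an additive constant, since
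\[
4\bigl(b(P)-b(Q)\bigr)=d^2(gP,Q)-d^2(P,gQ).
\]
Over $D_x^*$, for $\alpha$ active at $x$, the flat of $v_\alpha$ lies in $\Min(g)$. For $P,Q$ in this flat, the right side equals $4\langle P-Q,\tau_{\alpha,i}\rangle$. Thus $b\circ v_\alpha$ is pluriharmonic, with differential $\mu_{\alpha,i}$. As $\sum\lambda_\alpha=1$, the closed form
\[
\mu_i=d\Bigl(\sum_\beta\lambda_\beta\;b\circ v_\beta\Bigr)
\]
is well defined on $\cN_i\setminus\Sigma$. For $\alpha,\beta$ active at $x$, the function $b\circ v_\beta-b\circ v_\alpha$ on $D_x^*$ is single-valued, pluriharmonic and bounded by $L_gC_0$. It therefore extends smoothly to $D_x$. Hence so does
\[
\mu_i-\mu_{\alpha,i}=d\Bigl(\sum_\beta\lambda_\beta\,(b\circ v_\beta-b\circ v_\alpha)\Bigr).
\]
In particular, $\mu_i$ is bounded for $\olog$ near each point of $\cN_i$.

Choose $\eta_i\in C_c^\infty(\cN_i)$ equal to $1$ near $\Sigma_i$, and define the closed form
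\[
\Theta=\frac1{4\pi}\sum_id(\eta_i\log|s_i|)\wedge\mu_i.
\]
Compare it with \eqref{eq:Tv} near a point $x\in\supp\lambda_\alpha$. If $x\in\Sigma_i$, the corresponding factors of the two $i$-th terms differ by smooth forms. If $x\notin\Sigma_i$, each $i$-th term either is zero near $x$ or has a smooth first factor. So near $x$, the form $T_{v_\alpha}-\Theta$ is a finite sum of products of a smooth $1$-form on $\oX$ and a $1$-form bounded for $\olog$. The Cauchy--Schwarz inequality and the compactness of $\supp\lambda_\alpha$ finish the proof.
\end{proof}

\begin{proposition}\label{prop:pluri}
A harmonic section $u$ over $(X,\omega)$ satisfying \eqref{eq:close} has $dd^cu=0$ on $\cR(u)$.
\end{proposition}

\begin{proof}
For $n=1$ this is the harmonic map equation, so let $n\ge2$. The function $e=1+\sum_\alpha\lambda_\alpha|du-dv_\alpha|^2$ is integrable against $\omega^n$. At almost every point we can choose $\alpha$ with $\lambda_\alpha\ge1/N$ and compute in an apartment containing the local images of $u$ and $v_\alpha$. There $\pm(T_u-T_{v_\alpha})\le\ep T_{v_\alpha}+(1+\ep^{-1})T_{u-v_\alpha}$. Together with Lemma \ref{lem:closed}, this gives
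\[
\pm(T_u-\Theta)^{1,1}\le C(\ep\,\olog+\ep^{-1}e\,\omega)\quad\text{almost everywhere.}
\]
Since $\Theta$ is closed, $\int_Xdd^c\chi_R\wedge\Theta\wedge\omega^{n-2}=0$, and only $\Theta^{1,1}$ contributes to this integral. If real $(1,1)$-forms satisfy $\pm S_1\le S_1'$ and $\pm S_2\le S_2'$, then $S_1\wedge S_2\wedge\omega^{n-2}\le S_1'\wedge S_2'\wedge\omega^{n-2}$. So Lemma \ref{lem:bochner}, \eqref{eq:cutoff} and Lemma \ref{lem:metric}(iii) yield
\begin{align*}
c_n\int_{\cR(u)}\chi_R|dd^cu|^2\omega^n&=\int_{Z_R}dd^c\chi_R\wedge(T_u-\Theta)^{1,1}\wedge\omega^{n-2}\\
&\le C\ep+C\ep^{-1}\int_{Z_R}e\,\omega^n.
\end{align*}
Let $R\to\infty$ and then $\ep\to0$.
\end{proof}

\section{On the singular set}\label{sec:sing}

\subsection{Monotone paths}
Call a continuous path $c:[0,1]\to\Delta$ \emph{monotone} if every $t\in[0,1]$ has an interval neighborhood $J$ with the following property: $c(J)$ lies in an apartment $A$, and $a\circ c$ is constant or strictly monotone on $J$ for each $a\in\Phi_A$. The next lemma is a version of results in \cite{KNPS,KLP}.

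\begin{lem}\label{lem:path}
A monotone path lies in every apartment containing its endpoints.
\end{lem}

\begin{proof}
Suppose that $c([0,t])$ lies in an apartment $A$. By \ref{B3}, the local condition holds for $\Phi_A$ as well. Since $[0,t]$ is connected,
\begin{equation}\label{eq:mono}
a\circ c\text{ is constant or strictly monotone on }[0,t]\text{ for each }a\in\Phi_A.
\end{equation}
By \ref{B1}, only finitely many closed sets have the form $c^{-1}(A)$. So there is a largest $t$ for which $c([0,t])$ lies in some apartment $A$.

Assume $t<1$. By \eqref{eq:mono}, $c([0,t])$ lies in a sector $Q\subset A$ with apex $c(t)$. By monotonicity near $t$, the set $c((t,t+\delta])$ lies in a single facet for small $\delta>0$. By \ref{B2}, some apartment $A'$ contains this facet and a subsector $Q'$ of $Q$. Since $A'$ is closed, it contains $c(t)$. It then contains the closed convex hull of $c(t)$ and $Q'$, which is $Q$. Thus $c([0,t+\delta])\subset A'$, a contradiction.

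So the whole path lies in $A$. If an apartment $A_0$ contains both endpoints, then by \eqref{eq:mono} the path stays in each of the half-spaces that cut out $A\cap A_0$ in \ref{B3}.
\end{proof}

\subsection{The discriminant}
Let $u$ be a harmonic section over a connected K\"ahler manifold $M$ of dimension $n$, with $dd^cu=0$ on $\cR(u)$. Near a regular point, $u$ maps into an apartment $A$, and the $1$-forms $\partial(a\circ u)$, $a\in\Phi_A$, are holomorphic. Let $\vartheta_1,\dots,\vartheta_m$ be those whose germ is not zero, counted with multiplicity. By \ref{B3}, this unordered list does not depend on $A$. The number $m$ is locally constant, hence constant by Lemma \ref{lem:remove}. Write
\[
\prod_{j=1}^m(t+\vartheta_j)=t^m+\sigma_1t^{m-1}+\dots+\sigma_m.
\]
Each $\sigma_j$ is a holomorphic section of $\Sym^j\Omega_M$ over $\cR(u)$, and it is locally bounded on $M$ because $u$ is locally Lipschitz. By Lemma \ref{lem:remove} with $D=\bar\partial$, it extends holomorphically to $M$. We call
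\[
\sigma:=\sigma_m=\vartheta_1\cdots\vartheta_m\in H^0(M,\Sym^m\Omega_M)
\]
the \emph{discriminant} of $u$, with $\sigma=1$ if $m=0$. It is not identically zero.

\begin{proposition}\label{prop:sing}
In this situation the following hold.
\begin{enumerate}
\item $\cS(u)\subset\{\sigma=0\}$.
\item For every holomorphic map $f$ from a K\"ahler manifold to $M$, the section $u\circ f$ is harmonic.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Work in a coordinate ball with $\sigma(0)\ne0$. For $x$ in the ball and $\xi\in\bC^n$, consider the polynomial
\[
\Pi_{x,\xi}(t)=t^m+\sigma_1(x)(\xi)\,t^{m-1}+\dots+\sigma_m(x)(\xi).
\]
Choose $\xi_0$ with $\sigma(0)(\xi_0)\ne0$. The roots of $\Pi_{0,\xi_0}$ are nonzero. After multiplying $\xi_0$ by a complex number of modulus one, none of them is purely imaginary. The same is then true of $\Pi_{x,\xi}$ for all $x$ in a ball $B$ about $0$ and all $\xi$ in an open convex cone $\Gamma\ni\xi_0$. Recall that $d(a\circ u)(\xi)=2\operatorname{Re}\partial(a\circ u)(\xi)$. So if a ball $B'\subset B$ is mapped into an apartment $A$ and $a\in\Phi_A$, then $d(a\circ u)_x(\xi)$ is either identically zero or nowhere zero on the connected set $B'\times\Gamma$. It follows that $u$ sends every piecewise linear path in $B\cap\cR(u)$ with velocities in $\Gamma$ to a monotone path.

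Choose regular points $p\in B\cap(-\Gamma)$ and $q\in B\cap\Gamma$, and an apartment $A_0$ containing $u(p)$ and $u(q)$. The set
\[
O=B\cap(p+\Gamma)\cap(q-\Gamma)
\]
is an open neighborhood of $0$. For $x\in O$, the broken segment from $p$ to $x$ to $q$ lies in $B$ and has velocities in $\Gamma$. By Theorem \ref{thm:GS}, the union of the lines joining $p$ or $q$ to a point of $\cS(u)\cap B$ has Hausdorff dimension at most $2n-1$. So for almost every $x\in O$ the broken segment avoids $\cS(u)$, and Lemma \ref{lem:path} gives $u(x)\in A_0$. By continuity, $u(O)\subset A_0$. Thus $0$ is regular.

(ii) The assertion is local, so let $f$ map a ball into a relatively compact part of a chart of $M$. Choose vectors $y_\nu\to0$ such that the image of $f_\nu=f+y_\nu$ is not contained in $\{\sigma=0\}$. By (i), outside a proper analytic subset, $u\circ f_\nu$ is locally a classical pluriharmonic map to an apartment. It is therefore harmonic there. If $w$ is any locally defined harmonic map, $d(u\circ f_\nu,w)$ is continuous, and subharmonic outside this analytic subset. Proper analytic subsets are polar, so it is subharmonic everywhere. Its limit $d(u\circ f,w)$ is subharmonic too, and Lemma \ref{lem:dist}(iii) applies.
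\end{proof}

\section{Pluriharmonic maps with logarithmic energy growth}

We shall use the following form of the maximum principle. If $\delta$ is continuous and subharmonic near $\{0<|z|\le r\}$, and $\delta=o(\log\frac1{|z|})$ at $0$, then
\begin{equation}\label{eq:PL}
\sup_{0<|z|\le r}\delta\le\max_{|z|=r}\delta.
\end{equation}
To see this, apply the usual maximum principle to $\delta+\ep\log|z/r|$ and let $\ep\to0$.

\begin{proof}[Proof of Theorem \ref{main:A}]
\textbf{Step 1.} \emph{The map.}
Assume first that $\Sigma\ne\varnothing$. Let $u=(u_0,h)$, where $u_0$ is the section given by Proposition \ref{prop:exist} and $h$ is given by Lemma \ref{lem:V}. Then $u$ is harmonic for $\omega$, and $dd^cu=0$ on $\cR(u)=\cR(u_0)$ by Proposition \ref{prop:pluri}. By Proposition \ref{prop:sing}(ii), its pullback under any holomorphic map from a K\"ahler manifold is harmonic.

If $\Sigma=\varnothing$, apply this construction to $X\times\bC$ and restrict to $X\times\{0\}$. The resulting section $u$ has the same pullback property. In both cases, taking disks shows that $u$ is pluriharmonic, and taking $\pi_X$ proves (ii). In particular, $dd^cu=0$ on $\cR(u)$ in both cases.

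\medskip\noindent\textbf{Step 2.} \emph{Near each point of $\oX$, the section $u$ is at bounded distance from a model, and $\Lip u$ is bounded for $\olog$.}
This is clear at points of $X$. Consider a point of $\Sigma\cap U_\alpha$, and let $v$ be the product of the chosen models on $U_\alpha$ for $\Delta_0$ and for $V$. It is a model for $\Delta(G)$. The function $d(u,v)$ is at most $C\psi$, and it is subharmonic on holomorphic disks by Lemma \ref{lem:dist}(ii). Fix $r<1$ and apply \eqref{eq:PL} in the variables $z_1,\dots,z_k$ in turn. On the polydisk of radius $r$, this bounds $d(u,v)$ by its maximum over the compact subset of $X$ where $|z_1|=\dots=|z_k|=r$.

Now use the coordinates $(\log z_1,\dots,\log z_k,z_{k+1},\dots,z_n)$. Their Euclidean metric is K\"ahler and comparable to $\olog$. The map $u$ is harmonic for it, and $v$ is affine. Hence $u$ sends balls of a fixed small radius, with centers over a smaller polydisk, to sets of uniformly bounded diameter. Lemma \ref{lem:dist}(iv) gives the bound on $\Lip u$.

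\medskip\noindent\textbf{Step 3.} \emph{Energy growth.}
Let $f:\bD^*\to X$ be as in Definition \ref{def:log}, and take a model $v$ near $f(0)$, written as in \eqref{eq:model}. For $j\le k$, the function $z_j\circ f$ is $z^{m_j}$ times a unit near $0$. The monodromy along $f$ translates the flat of $v$ by $\tau=\sum m_j\tau_j$. Since the projection onto this flat is $1$-Lipschitz and equivariant, $L=|\tau|$.

Write $z=e^{-t+\sqrt{-1}\theta}$ and use the metric $dt^2+d\theta^2$ on a half-cylinder $t\ge t_0$, with $t_0$ large. The section $w=P+\frac\theta{2\pi}\tau$ has energy $L^2/2\pi$ per unit length, and it is at bounded distance from $v\circ f$. By Step 2, $u\circ f$ is uniformly Lipschitz and at bounded distance from $w$.

For $t_1>t_0+2$, consider the section over $t_0\le t\le t_1$ which equals $w$ for $t_0+1\le t\le t_1-1$, and which interpolates along geodesics between $w$ and $u\circ f$ on the two remaining bands. It agrees with $u\circ f$ on the boundary. By convexity of the distance, its Lipschitz constant is bounded independently of $t_1$. Lemma \ref{lem:dist}(iii) gives
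\[
E^{u\circ f}[\{t_0<t<t_1\}]\le\frac{L^2}{2\pi}(t_1-t_0)+C.
\]
This is the upper bound in \eqref{eq:log}, and \eqref{eq:circle} gives the lower bound. Thus (i) holds.

\medskip\noindent\textbf{Step 4.} \emph{Pullbacks.}
Given a morphism $f:Y\to X$, choose a smooth projective compactification $\overline Y$ such that $f$ extends to $\overline Y\to\oX$. A disk in $Y$ composes to a disk in $X$. A punctured disk extending to $\overline Y$ composes to one extending to $\oX$, with the same monodromy. So (iii) follows from (i).

\medskip\noindent\textbf{Step 5.} \emph{The singular set.}
By Step 2, the discriminant $\sigma$ of $u$ is bounded for $\olog$. It therefore extends to a nonzero holomorphic section of $\Sym^m\Omega_{\oX}(\log\Sigma)$. By Chow's theorem, $\Xi=X\cap\{\sigma=0\}$ is a proper Zariski closed subset of $X$. It contains $\cS(u)$ by Proposition \ref{prop:sing}(i). This proves (iv).
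\end{proof}

\section{Unicity of pluriharmonic maps}

As in \cite{DeM}, the point is to show that the two maps are a constant distance apart.

\begin{proof}[Proof of Theorem \ref{main:B}]
Let $f:Y\to X$ be a morphism from a smooth algebraic curve. The function $\delta=d(u_0\circ f,u_1\circ f)$ is subharmonic on $Y$ by Lemma \ref{lem:dist}(ii). At a puncture, use the coordinates $(t,\theta)$ as above. Subtracting \eqref{eq:circle} from the upper bound in \eqref{eq:log} shows that $|\partial_t(u_i\circ f)|$ is square integrable on the half-cylinder for $i=0,1$. Hence so is $\partial_t\delta$, and the Cauchy--Schwarz inequality gives $\int_0^{2\pi}\delta(t,\theta)\,d\theta=O(\sqrt t)$. The mean value inequality on unit disks improves this to $\delta=O(\sqrt t)$. By \eqref{eq:PL}, $\delta$ is bounded. It thus extends to a subharmonic function on the compactification of $Y$, and is constant. Any two points of $X$ lie on an irreducible curve, so $d(u_0,u_1)$ is constant on $X$.

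On a coordinate ball, each $u_i$ is harmonic for the Euclidean metric. Indeed, by Fubini's theorem the energy is the sum, over the $n$ coordinate directions, of the integrals of the energies on parallel disks. A competitor has the boundary values of $u_i$ on almost every such disk, and $u_i$ minimizes there by Lemma \ref{lem:dist}(iii).

Lemma \ref{lem:dist}(i) now gives an open set of full measure on which $u_0$ and $u_1$ locally take values in a common apartment. There $2|du_0-du_1|^2=\Box\,d^2(u_0,u_1)=0$, so $u_0-u_1$ is locally constant.
\end{proof}

\begin{thebibliography}{BDDM22}

\bibitem[BBT24]{BBT} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman, \emph{The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms}, arXiv:2408.16441.

\bibitem[BDDM22]{BDDM} D.~Brotbek, G.~Daskalopoulos, Y.~Deng and C.~Mese, \emph{Pluriharmonic maps into buildings and symmetric differentials}, arXiv:2206.11835.

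\bibitem[BH99]{BH99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bri99]{Bri99} M.~R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2143--2146.

\bibitem[BS76]{BS76} A.~Borel and J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology \textbf{15} (1976), 211--232.

\bibitem[BT72]{BT72} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[DaM23a]{DMrs} G.~Daskalopoulos and C.~Mese, \emph{Infinite energy harmonic maps from Riemann surfaces to CAT(0) spaces}, J. Geom. Anal. \textbf{33} (2023), Paper No.~337.

\bibitem[DaM23b]{DMunique} G.~Daskalopoulos and C.~Mese, \emph{Uniqueness of equivariant harmonic maps to symmetric spaces and buildings}, Math. Res. Lett. \textbf{30} (2023), 1639--1655.

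\bibitem[DaM24]{DMks} G.~Daskalopoulos and C.~Mese, \emph{Infinite energy harmonic maps from quasi-compact K\"ahler surfaces}, Adv. Nonlinear Stud. \textbf{24} (2024), 103--140.

\bibitem[DeM24]{DeM} Y.~Deng and C.~Mese, \emph{Existence and unicity of pluriharmonic maps to Euclidean buildings and applications}, arXiv:2410.07871.

\bibitem[Eys04]{Eys04} P.~Eyssidieux, \emph{Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe}, Invent. Math. \textbf{156} (2004), 503--564.

\bibitem[GS92]{GS92} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

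\bibitem[JZ97]{JZ97} J.~Jost and K.~Zuo, \emph{Harmonic maps of infinite energy and rigidity results for Archimedean and non-Archimedean representations of fundamental groups of quasiprojective varieties}, J. Differential Geom. \textbf{47} (1997), 469--503.

\bibitem[KLP14]{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, arXiv:1411.4176.

\bibitem[KNPS15]{KNPS} L.~Katzarkov, A.~Noll, P.~Pandit and C.~Simpson, \emph{Harmonic maps to buildings and singular perturbation theory}, Comm. Math. Phys. \textbf{336} (2015), 853--903.

\bibitem[KP23]{KP23} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, New Math. Monogr. 44, Cambridge University Press, 2023.

\bibitem[KS93]{KS93} N.~J. Korevaar and R.~M. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993), 561--659.

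\bibitem[Moc04]{Moc04} T.~Mochizuki, \emph{A characterization of semisimple local system by tame pure imaginary pluri-harmonic metric}, arXiv:math/0402122.

\bibitem[Ric68]{Ric68} R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem[Rou09]{Rou09} G.~Rousseau, \emph{Euclidean buildings}, in: G\'eom\'etries \`a courbure n\'egative ou nulle, groupes discrets et rigidit\'es, Soc. Math. France, 2009, 77--116.

\bibitem[Sam85]{Sam85} J.~H. Sampson, \emph{Harmonic maps in K\"ahler geometry}, in: Harmonic mappings and minimal immersions, Lecture Notes in Math. 1161, Springer, 1985, 193--205.

\bibitem[Sim88]{Sim88} C.~T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[Siu80]{Siu80} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. (2) \textbf{112} (1980), 73--111.

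\bibitem[Stu03]{Stu03} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. \textbf{338} (2003), 357--390.

\end{thebibliography}
\end{document}
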